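\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\op}[1]{\left]#1\right[}
\newcommand{\lc}[1]{\left[#1\right[}
\newcommand{\seg}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\title{\bf Characterization of associative non-decreasing functions with a continuous diagonal by means of a ranked sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordinal sum decomposition of uninorms with continuous underlying functions is extended to all associative aggregation functions $F$ whose diagonal $F(x,x)$ is continuous. No commutativity, no neutral element and no continuity off the diagonal are assumed. We introduce the ranked sum, an explicit construction from idempotent points, continuous Archimedean t-norms and t-conorms, and representable uninorms. After countably many intervals are collapsed, with all idempotent points kept distinct, every such $F$ agrees with a ranked sum outside a countable set. Examples show that the collapsing and the exceptional set are both necessary. Further, $F$ is itself a ranked sum if and only if, for all but countably many non-idempotent $x$, the function $F(x,\cdot)$ is continuous near $x$.

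{\bf Keywords:} uninorm, associative function, diagonal section, ordinal sum, ordered semigroup
\end{abstract}

\section{Introduction}

Continuous t-norms are the ordinal sums of continuous Archimedean t-norms, and the latter have additive generators (see \cite{KMP}). Uninorms \cite{FYR,YR} allow the neutral element to lie inside the unit interval. Mesiarov\'a-Zem\'ankov\'a \cite{MZ15} proved that a uninorm with continuous underlying t-norm and t-conorm is an extended ordinal sum whose summands are representable uninorms, continuous Archimedean t-norms and t-conorms, and internal uninorms.

This theorem has been generalized in two directions. The neutral element was replaced by finitely many local neutral elements in \cite{MZ21} ($n$-uninorms). It was removed in \cite{MZ22}, where commutative functions with a continuous diagonal and continuous Archimedean components are written as $z$-ordinal sums. Commutativity was removed for functions with a neutral element in \cite{KM1} (pseudo-uninorms) and for functions with finitely many local neutral elements in \cite{KM2} (pseudo-$n$-uninorms). The papers \cite{KM2,MZ22} are the closest to the present one. All of these results assume continuity in two variables on the Archimedean components. This does not follow from continuity of the diagonal, even for t-norms, as an example of Krause shows (see \cite{KMP}).

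We keep only associativity, monotonicity and continuity of the diagonal. In Section 2 we define the ranked sum, with explicit conditions under which it is associative and non-decreasing. In Section 3 we show that every associative aggregation function with a continuous diagonal reduces to a ranked sum when countably many intervals are collapsed, up to a countable exceptional set (Theorem \ref{main}). To our knowledge this is new even for uninorms. We then determine exactly when no collapsing is needed (Theorem \ref{exact}). The second theorem covers all the classes listed above, and also functions which have neither commutativity nor a finite family of local neutral elements.

We first fix the terminology. An \emph{associative aggregation function} is an associative function $F\colon[0,1]^2\to[0,1]$ which is non-decreasing in both variables and satisfies $F(0,0)=0$ and $F(1,1)=1$. We denote by $\D$ the class of those whose \emph{diagonal} $x\mapsto F(x,x)$ is continuous. The two boundary conditions will be removed in Proposition \ref{ends}. The class $\D$ is preserved by \emph{duality}, which replaces $F$ by $1-F(1-x,1-y)$, and by \emph{transposition}, which replaces it by $F(y,x)$. Dual and transposed forms of our statements will be used freely.

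A \emph{pseudo-uninorm} is an associative aggregation function with a two-sided neutral element $e$. Its restrictions to $[0,e]^2$ and $[e,1]^2$ are its \emph{underlying functions}. A commutative pseudo-uninorm is a \emph{uninorm}; it is a \emph{t-norm} if $e=1$ and a \emph{t-conorm} if $e=0$. About (pseudo-)$n$-uninorms we need only one fact: finitely many idempotent points cut $[0,1]$ into intervals on each of which an end point is neutral, and the restrictions to the squares of these intervals are the underlying functions.

The continuous Archimedean t-norms (t-conorms) on $[a,b]$ are the operations
\begin{equation}\label{gen}
x*y=g^{-1}\bigl(\min(L,g(x)+g(y))\bigr),
\end{equation}
where $g\colon[a,b]\to[0,L]$ is a decreasing (increasing) bijection and $0<L\le\infty$. They are \emph{strict} if $L=\infty$ and \emph{nilpotent} otherwise. A \emph{representable} uninorm is given on $\op{0,1}^2$ by $g^{-1}(g(x)+g(y))$, where $g\colon\op{0,1}\to\mathbb R$ is an increasing bijection.

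In the \emph{ordinal sum in the sense of Clifford} \cite{Cl54} of a totally ordered family of semigroups, the product of elements of two different summands is the element from the lower summand. The summands are disjoint, except that the neutral element of a summand may be the annihilator of the next one.

We will use the following classical result.

\begin{proposition}[McLean \cite{McL}]\label{mclean}
In a semigroup in which all elements are idempotent, put $x\preceq y$ if $xyx=x$. Then $\preceq$ is a preorder, and $xy$ is a greatest lower bound of $x$ and $y$. Each class of the associated equivalence is a subsemigroup isomorphic to a product $A\times B$ with the operation $(a,b)(a',b')=(a,b')$.
\end{proposition}

\section{Notes on the ranked sum construction}

An ordinal sum compares the positions of its two arguments in a total order. Our construction compares all the points lying between the two arguments. We start with the idempotent case. For elements $x,y$ of a chain, $\seg{x,y}$ denotes the closed interval with end points $x$ and $y$, taken in either order.

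\begin{definition}
A \emph{ranking} of a chain $\Lambda$ is a map $\rho$ from $\Lambda$ into some chain, together with a label \emph{left} or \emph{right} for each of its values, with the following property. On every $\seg{x,y}$ the map $\rho$ attains a minimum, and the set $M(x,y)$ of its minimizers there has a least and a greatest element.

The \emph{induced operation} $x\circ y$ is the point of $M(x,y)$ nearest to $x$ if the minimal rank is labelled left, and the point nearest to $y$ if it is labelled right.
\end{definition}

Exchanging all labels transposes the operation. Directly from the definition,
\begin{equation}\label{absorb}
x\circ y=y\circ x=x\quad\Longleftrightarrow\quad M(x,y)=\{x\}.
\end{equation}

Totally ordered idempotent semigroups were described by Sait\^o \cite{Sa}; see also \cite{DT} for the commutative case. The next lemma recasts this theory in the form that we need.

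\begin{lemma}\label{band}
An operation $\circ$ on a chain is idempotent, associative and non-decreasing if and only if it is induced by a ranking. The ranking can be chosen so that $\rho(x)=\rho(y)$ implies $\{x\circ y,y\circ x\}=\{x,y\}$.
\end{lemma}

\begin{proof}
We write $xy$ for $x\circ y$. An induced operation is clearly idempotent. Let $x\le x'$. If $x\le z\le x'$, then $xz\le z\le x'z$. If $x'\le z$, then either $xz<x'\le x'z$, or $xz\in[x',z]$. In the latter case $M(x',z)=M(x,z)\cap[x',z]$ and $x'z=xz$. The case $z\le x$ is dual, and monotonicity in the second variable follows by transposition.

For associativity, let $D$ be the set of minimizers of $\rho$ on the smallest interval containing $x,y,z$. By transposition we may assume that its label is left. Suppose that $\seg{x,y}$ meets $D$. Then $m=xy\in D$ and $(xy)z=m$. If $m=x$, then also $x(yz)=m$. Otherwise we may assume $x<m\le y$. Then $yz\ge m$: this is clear for $z\ge m$, and for $z<m$ the point $yz$ is the greatest element of $D\cap[z,y]$. Since $\lc{x,m}$ misses $D$, we get $x(yz)=m$. If $\seg{x,y}$ misses $D$, then $m=yz$ is the point of $D$ nearest to $\seg{x,y}$, and $(xy)z=m=xm=x(yz)$.

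Conversely, let the operation be idempotent, associative and non-decreasing. Extend the partial order of the classes from Proposition \ref{mclean} to a total order, and let $\rho(x)$ be the class of $x$. Let $x<y$ lie in one class $A\times B$. If $xy\le yx$, then $x\le xy=x(xy)\le xyx=x$, so $xy=x$. Otherwise $yx=x$ in the same way. Thus any two elements of the class share a coordinate, and $A$ or $B$ is a singleton. Hence either $xy=x$ throughout the class, and we label it left, or $xy=y$ throughout, and we label it right.

Now let $x,y$ be arbitrary and $z\in\seg{x,y}$. Replacing $z$ by $x$ and by $y$, and using monotonicity, we obtain $xzy=xy$ and $(xy)z(xy)=xy$. Since $xy\in\seg{x,y}$, the second equality shows that $xy\in M(x,y)$. If $z\in M(x,y)$, then $z$, $xz$ and $zy$ lie in the class of $xy$, and $xy=(xz)(zy)$. For the left label this gives $xy=xz\in\seg{x,z}$, and for the right label $xy=zy\in\seg{z,y}$. So $xy$ is the required extreme point of $M(x,y)$, and $yx$ is the opposite one.
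\end{proof}

Let $E\subseteq[0,1]$ be a closed set containing $0$ and $1$. The components of $[0,1]\setminus E$ will be called \emph{gaps}. The points of $E$ and the gaps form a chain $\Lambda_E$, and $\pi\colon[0,1]\to\Lambda_E$ denotes the natural map. A point of $E$ is identified with the corresponding singleton.

\begin{definition}
A \emph{system of summands} on $E$ consists of the following data.
\begin{enumerate}
\item For each gap $I=\op{a,b}$, a monotone bijection $g_I\colon[a,b]\to[0,L_I]$ with $0<L_I\le\infty$. If $g_I$ is decreasing, we call $I$ a \emph{T-gap} and put $o_I=a$. If it is increasing, we call $I$ a \emph{C-gap} and put $o_I=b$. The gap is \emph{strict} if $L_I=\infty$ and \emph{nilpotent} otherwise.
\item A family of disjoint pairs $I<J$, where $I$ is a strict T-gap and $J$ is a strict C-gap. The two gaps of such a pair are called \emph{linked}.
\end{enumerate}
A \emph{cell} is either a gap which is not linked or the union of two linked gaps.
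\end{definition}

\begin{definition}\label{adm}
A ranking $\rho$ of $\Lambda_E$ is \emph{admissible} for a system of summands if the following hold.
\begin{itemize}
\item[(R1)] A gap and another element of $\Lambda_E$ have the same rank if and only if they are linked gaps.
\item[(R2)] $\rho(o_I)<\rho(I)$ for every gap $I$.
\item[(R3)] If $I$ is nilpotent, $I\in\seg{o_I,\alpha}$ and $o_I\in M(o_I,\alpha)$, then $M(I,\alpha)=\{I\}$.
\item[(R4)] If $I=\op{a,b}$ and $J=\op{c,d}$ are linked, $I<J$, then $M(b,c)$ has a single element $v$, and $\rho(v)>\rho(I)$.
\end{itemize}
\end{definition}

By (R2), a gap can belong to $M(\alpha,\beta)$ only if it is $\alpha$ or $\beta$. In particular $v\in E$. Condition (R3) says that a nilpotent summand cannot be separated from its annihilator. This obstruction is known for uninorms \cite{MZ15,ZSM}.

Each cell $X$ determines a semigroup $(\widehat X,*)$. For an unlinked gap $I$, the operation is \eqref{gen} with $g=g_I$. Here $\widehat X=I$ in the strict case and $\widehat X=I\cup\{o_I\}$ in the nilpotent case. For linked gaps $I<J$, let $\widehat X=I\cup\{v\}\cup J$. Define an increasing bijection $g\colon\widehat X\to\mathbb R$ by $g=-g_I$ on $I$, $g(v)=0$ and $g=g_J$ on $J$, and put $x*y=g^{-1}(g(x)+g(y))$. This is a copy of a representable uninorm on $\op{0,1}$.

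\begin{definition}\label{sum}
The \emph{ranked sum} of a system of summands with an admissible ranking is the function
$$G(x,y)=\begin{cases}
x*y&\text{if $x$ and $y$ lie in one cell,}\\
\pi x\circ\pi y&\text{if they do not, and $\pi x\circ\pi y\in E$,}\\
x&\text{if they do not, and $\pi x\circ\pi y$ is the gap containing $x$,}\\
y&\text{if they do not, and $\pi x\circ\pi y$ is the gap containing $y$.}
\end{cases}$$
\end{definition}

By the observation after Definition \ref{adm}, these cases are exhaustive. If $x$ and $y$ do not lie in one cell, then
\begin{equation}\label{proj}
G(x,y)\in E\cup\{x,y\}\qquad\text{and}\qquad\pi(G(x,y))=\pi x\circ\pi y.
\end{equation}

\begin{lemma}\label{module}
Let $G$ be a ranked sum, $X$ a cell and $z\notin X$. Then either $G(z,x)=G(x,z)=x$ for all $x\in\widehat X$, or both $G(z,\cdot)$ and $G(\cdot,z)$ are constant on $\widehat X$, with values outside $X$. Moreover, $G$ coincides with $*$ on $\widehat X^2$.
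\end{lemma}

\begin{proof}
The first alternative holds if $M(\pi z,\pi x)=\{\pi x\}$ for all $x\in\widehat X$. The second holds if $z$ lies on one side of $X$ and the set $M(\pi z,\pi x)$ is independent of $x\in\widehat X$ and disjoint from $\pi(X)$.

Let $X=I=\op{a,b}$ be an unlinked T-gap; C-gaps are dual. For $z\le a$, (R2) gives $M(\pi z,\pi x)=M(\pi z,a)$, so the second alternative holds. Let $z\ge b$. If $M(I,\pi z)=\{I\}$, then $M(a,\pi z)=\{a\}$ by (R2), and the first alternative holds. Otherwise $I\notin M(I,\pi z)$ by (R1), and in the nilpotent case (R3) gives $M(a,\pi z)=M(I,\pi z)$. So the second alternative holds.

Let $X=\op{a,b}\cup\op{c,d}$ with $b\le c$. For $z\in[b,c]$ the first alternative holds by (R1) and (R4). By (R1), (R2) and (R4), both $a$ and $d$ have lower rank than every element of $\pi(\op{a,d})$. Hence $M(\pi z,\pi x)$ equals $M(\pi z,a)$ for $z\le a$ and $M(\pi z,d)$ for $z\ge d$, which gives the second alternative.

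The last assertion follows by taking $z=o_I$ or $z=v$.
\end{proof}

\begin{proposition}\label{constr}
Every ranked sum belongs to $\D$, and its set of idempotent points is $E$.
\end{proposition}
The verification is postponed to the Appendix.

\begin{example}\label{cantor}
(i) Let $E=\{0,e,1\}$ with linked gaps $I<J$, and let $\rho(0)<\rho(1)<\rho(I)=\rho(J)<\rho(e)$. The ranked sum is a representable uninorm.

(ii) Let $E$ be the Cantor set and let all gaps be strict T-gaps. Give rank $n$ to the end points of the gaps removed at step $n$. Give all other elements of $\Lambda_E$ pairwise different ranks above all integers, and label every rank left. An interval of $\Lambda_E$ with at least two elements contains an end point of a gap, and each rank is taken finitely often. So this is a ranking, and it is clearly admissible. The ranked sum satisfies $G(a,b)=a$ and $G(b,a)=b$ for every gap $\op{a,b}$. In a pseudo-$n$-uninorm the end points of a gap lie in the domain of one underlying function, where idempotent points commute. Hence $G$ is neither commutative nor a pseudo-$n$-uninorm for any $n$.
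\end{example}

\section{Associative functions with a continuous diagonal}

In this section we fix $F\in\D$ and write $xy$ for $F(x,y)$. The set $E$ of idempotent points of $F$ is closed and contains $0$ and $1$. It is also closed under $F$, because for $p,q\in E$ the product $pqpq$ lies between $pppq=pq$ and $pqqq=pq$. On each gap either $x^2<x$ throughout, and we call it a \emph{T-gap}, or $x^2>x$ throughout, and we call it a \emph{C-gap}. Every point of a gap is the square of a point of the same gap.

The first lemma is a version of H\"older's classical argument (see \cite{Cl58}). The generator that it produces need not be injective.

\begin{lemma}\label{holder}
Let $I=\op{a,b}$ be a T-gap. For $x,y\in\lc{a,b}$ we have $a\le xy\le\min(x,y)$ and $x^n\to a$. There are $0<L\le\infty$ and a continuous non-increasing surjection $h\colon[a,b]\to[0,L]$, positive and finite on $I$, such that for $x,y\in\lc{a,b}$:
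\begin{enumerate}
\item $h(xy)=\min(L,h(x)+h(y))$;
\item if $h(x)+h(y)>L$, then $xy=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The powers of $x\in I$ are non-increasing, and $x^{2^n}$ converges to a fixed point of the diagonal. So $x^n\to a$. If $xy\ge x$ for some $x,y\in I$, then $x\le xy^n\le x^2<x$ for large $n$, which is impossible. Thus $xy<x$, and similarly $yx<x$. Letting $x\to a$ gives $ay=ya=a$.

Choose $u_0\in I$ and $u_{n+1}\in I$ with $u_{n+1}^2=u_n$. This sequence increases to a fixed point of the diagonal, hence to $b$. For a positive dyadic number $r=k/2^n$ put $u(r)=u_n^k$. Then $u(r+s)=u(r)u(s)$. The function $u$ is non-increasing, and strictly decreasing as long as it exceeds $a$. Its limits at $0$ and $\infty$ are $b$ and $a$. Define
$$h(x)=\sup\{r\mid u(r)>x\},\qquad L=h(a),$$
with $\sup\emptyset=0$. Then $h$ is non-increasing, it is positive and finite on $I$, and $h(u(r))=\min(L,r)$. Its range is dense in $[0,L]$, so it is continuous and surjective.

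For dyadic $r<h(x)$ and $s<h(y)$ we have $xy\le u(r+s)$. For dyadic $r>h(x)$ and $s>h(y)$ we have $xy\ge u(r+s)$. Applying $h$ yields (i). The first inequality also yields (ii), since $u(r+s)=a$ when $r+s>L$.
\end{proof}

We write $h_I$ and $L_I$ for these data, defined dually for C-gaps. As in Section 2, the gap $I$ is \emph{strict} if $L_I=\infty$ and \emph{nilpotent} otherwise, and $o_I$ is the end point at which $h_I$ equals $L_I$.

For a T-gap $I=\op{a,b}$, let $N_I$ be the set of all $z\ge b$ such that
$$zx,\,xz\in\lc{a,b}\quad\text{and}\quad h_I(zx)=h_I(xz)=h_I(x)\qquad\text{for all }x\in\lc{a,b}.$$
For a C-gap $I=\op{a,b}$, the set $N_I\subseteq[0,a]$ is defined dually.

\begin{lemma}\label{neutral}
Let $I=\op{a,b}$ be a T-gap and $z\ge b$.
\begin{enumerate}
\item If $zx<b$ for all $x\in I$, then $z\in N_I$. Consequently $N_I$ is a (possibly empty) initial segment of $[b,1]$, closed under $F$.
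\item If $w\in N_I$ and $zx\le w$ for all $x\in I$, then $z\in N_I$.
\item If $I$ is nilpotent and $za=a$, then $z\in N_I$.
\item Let $p\in E\setminus N_I$ and let $q$ be the end point of $I$ nearest to $p$. Then $px=pq$ and $xp=qp$ for all $x\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in\lc{a,b}$, so that $zx\in\lc{a,b}$. For $y\in I$ we have $zx\ge yx$ and thus $h(zx)\le h(y)+h(x)$. Letting $y\to b$ gives $h(zx)\le h(x)$. For dyadic $0<\varepsilon<s<h(x)$ we have
$$zx\le(z\,u(\varepsilon))\,u(s-\varepsilon)\le u(s-\varepsilon),$$
so $h(zx)\ge s-\varepsilon$. Hence $h(zx)=h(x)$.

Suppose that $xz\ge b$ for some $x\in I$, and take $y\in I$ with $y^2>x$. Then $y^2\le(xz)y=x(zy)\le x$, a contradiction. So $xz<b$ for all $x\in I$, and the transposed argument gives $h(xz)=h(x)$.

(ii) Write $x\in I$ as $y^2$ with $y\in I$. Then $zx=(zy)y\le wy<b$, and (i) applies.

(iii) Suppose that $zx\ge b$ for some $x\in I$. Choose $y,y'\in I$ with $h(x)+h(y)>L$ and $h(y')+h(y)<L$. Then $a=za=z(xy)=(zx)y\ge y'y>a$, a contradiction. Now (i) applies.

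(iv) If $p\le a$, then $pa\le px=p(px)\le p(ax)=pa$. Let $p\ge b$. By (i) there is $y\in I$ with $py\ge b$. For $x\in\lc{y,b}$ we get $pb\le p(px)=px\le pb$. Take $r\in I$ with $r^2=y$. Then $pr=pr^2=pb$, and so $pr^n=pb$ for all $n$. As $r^n\to a$, monotonicity gives $px=pb$ for all $x\in I$. The formula for $xp$ follows by transposition.
\end{proof}

We can now determine how two gaps interact. For uninorms with continuous Archimedean underlying functions, compare \cite{FB}. The function $f$ below is constructed in the manner of a translation number.

\begin{proposition}\label{pair}
Let $I=\op{a,b}$ and $J=\op{c,d}$ be gaps with $b\le c$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $J\subseteq N_I$.
\item[(b)] $I\subseteq N_J$.
\item[(c)] $xy=bc$ and $yx=cb$ for all $x\in I$ and $y\in J$.
\item[(d)] $I$ is a strict T-gap, $J$ is a strict C-gap, $N_I=N_J=[b,c]$, and $\op{a,d}$ is closed under $F$. After $h_J$ is multiplied by a positive constant, the function $f$ equal to $-h_I$ on $I$, to $0$ on $[b,c]$ and to $h_J$ on $J$ satisfies $f(xy)=f(x)+f(y)$ for all $x,y\in\op{a,d}$.
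\end{itemize}
\end{proposition}

\begin{proof}
Consider the products $xy$ with $x\in I$, $y\in J$, $h_I(x)<L_I$ and $h_J(y)<L_J$. They all lie in $I$ in case (a), in $J$ in case (b), and in $E$ in case (c). In case (d) they meet both gaps. So the cases exclude each other.

Suppose that $c\notin N_I$ and $b\notin N_J$. For $x\in I$ and $y\in J$, Lemma \ref{neutral}(iv) gives $bc=xc\le xy\le by=bc$, and similarly $yx=cb$. This is (c). If $c\in N_I$ and $b\notin N_J$, then $I$ is a T-gap and $xy\le by=bc\le c$, so (a) holds by Lemma \ref{neutral}(ii). Dually, $c\notin N_I$ and $b\in N_J$ give (b).

It remains to assume that $c\in N_I$, $b\in N_J$ and that (a) and (b) fail. Then $I$ is a T-gap and $J$ is a C-gap. If some $y\in J$ belonged to $N_I$, then so would all its powers. These tend to $d$, so (a) would follow. Thus $N_I=[b,c]$, and dually $N_J=[b,c]$. By Lemma \ref{neutral}(ii),
\begin{equation}\label{cross}
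\text{for every $y\in J$ there is $x\in I$ with $xy>c$.}
\end{equation}
By the dual statement there are $x_0\in I$ and $y_0\in J$ with $x_0y_0<b$. Then $ay_0=a(x_0y_0)=a$, while $y_0\notin N_I$. By Lemma \ref{neutral}(iii), $I$ is strict, and dually $J$ is strict. Squares of points of $\op{a,d}$ therefore stay in $\op{a,d}$, and by monotonicity this interval is closed under $F$.

Since $x_0^{n+1}y_0^{n+1}=x_0^n(x_0y_0)y_0^n\le x_0^ny_0^n$, we have $x_0^ny_0^n<b$ for all $n$. As $y_0^n\to d$, for every $z\in\op{a,d}$ we have $xz\in I$ whenever $x\in I$ is close enough to $a$. Write $h=h_I$ and define
$$f(z)=h(x)-h(xz),\qquad\text{where } x\in I \text{ and } xz\in I.$$
To see that this is independent of $x$, let $x'$ be another such point. For every $w\in I$ we have $h(wxx')>h(x'x)$, so $wxx'<x'x$. Therefore
$$h(w)+h(x)+h(x'z)=h(wxx'z)\ge h(x'xz)=h(x')+h(xz).$$
Letting $w\to b$, and then exchanging $x$ and $x'$, proves the independence.

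The function $f$ is non-decreasing. Choosing $x\in I$ with $xz\in I$ and $xzz'\in I$ shows that $f(zz')=f(z)+f(z')$. Clearly $f=-h$ on $I$ and $f=0$ on $[b,c]$. For $y\in J$ and $x$ as in \eqref{cross} we get $f(y)-h(x)=f(xy)\ge0$, so $f>0$ on $J$. Finally, let $u$ be the dyadic family used to construct $h_J$. Then $f(u(r))=rf(u(1))$ and $h_J(u(r))=r$. Monotonicity gives $f=f(u(1))\,h_J$ on $J$.
\end{proof}

In case (d) we say that $I$ and $J$ are \emph{linked}, and we always normalize $h_J$ as stated there. Since $N_I=N_J=[b,c]$, a gap is linked to at most one other gap.

\begin{lemma}\label{link}
Let $I=\op{a,b}$ and $J=\op{c,d}$ be linked, $I<J$. Then $dx=xd=d$ for $x\in I$. There is an idempotent point $v\in[b,c]$ with $zv=vz=v$ for all $z\in[b,c]$. If $x,y\in I\cup J$ and $f(x)+f(y)=0$, then $xy\in[b,c]$. If, in addition, $x$ or $y$ is the only point of its level set of $f$, then $xy=v$.
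\end{lemma}

\begin{proof}
For $x\in I$ choose $y\in J$ with $f(x)+f(y)>0$. Then $yx\in J$, so $d=d(yx)=(dy)x=dx$. Similarly $xd=d$.

Only countably many level sets of the monotone function $f$ have more than one point. Choose $t>0$ with $f^{-1}(-t)=\{x_1\}$ and $f^{-1}(t)=\{y_1\}$, and put $v=x_1y_1\in f^{-1}(0)=[b,c]$. For $z\in[b,c]$ we have $zx_1=x_1$ and $y_1z=y_1$, so $zv=vz=v$.

If $f(x)+f(y)=0$, then $xy\in f^{-1}(0)=[b,c]$. If $x$ is alone in its level set, then $vx=x$ and $xy=v(xy)=v$. If $y$ is alone in its level set, then $yv=y$ and $xy=(xy)v=v$.
\end{proof}

A generator which is not injective produces many discontinuities near the diagonal.

\begin{lemma}\label{jumps}
If $h_I$ is not injective, then for uncountably many $x\in I$ the function $F(x,\cdot)$ has points of discontinuity arbitrarily close to $x$.
\end{lemma}

\begin{proof}
Let $I=\op{a,b}$ be a T-gap. Let $P$ be the countable set of all $t\in\op{0,L}$ for which $h^{-1}(t)$ has more than one point. For $s\in\op{0,L}\setminus P$, denote the only point of $h^{-1}(s)$ by $x_s$.

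The set $P$ is not empty. Otherwise $L<\infty$ and $h^{-1}(L)$ contains two points of $I$. By Lemma \ref{holder}(i) and (ii), their square roots lie in $h^{-1}(L/2)$, so $L/2\in P$ after all.

Fix $t\in P$ and distinct $y,y'\in h^{-1}(t)$. Let $s=kt/2^n$ with $0<k<2^n$, and suppose that $s\notin P$. Writing $y$ and $y'$ as $2^n$-th powers, we obtain $y=x_sw$ and $y'=x_sw'$ with $h(w)=h(w')=t-s$. Choose $\beta\in\op{0,s}$ with $\beta+t-s\notin P$, and $p,q\in I$ with $h(p)=s-\beta$ and $h(q)=\beta$. Then $x_s=pq$ and $qw=qw'$, so $y=y'$, a contradiction. Hence $P$ is dense in $\op{0,t}$.

Let $\alpha\in\op{0,t/2}$ lie outside the countable set $P\cup(P-P)$. For $s\in P\cap\op{\alpha,t}$ we have $s-\alpha\notin P$. On $I$, the function $F(x_\alpha,\cdot)$ lies below the interval $h^{-1}(s)$ to the left of $x_{s-\alpha}$, and above it to the right. So it is discontinuous at $x_{s-\alpha}$. Since $h^{-1}(\alpha)$ is a singleton, $x_{s-\alpha}\to x_\alpha$ as $s\to2\alpha$ within $P$.
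\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $F$ be an associative aggregation function with a continuous diagonal, and let $E$ be its set of idempotent points. There are a ranked sum $G$ on $E$, a continuous non-decreasing surjection $\varphi\colon[0,1]\to[0,1]$ fixing every point of $E$, and a countable set $Z\subseteq[0,1]^2$ such that
\begin{equation}\label{semi}
\varphi(F(x,y))=G(\varphi(x),\varphi(y))\qquad\text{whenever }(\varphi(x),\varphi(y))\notin Z.
\end{equation}
The set $Z$ consists of the pairs $(s,t)$ such that $s$ and $t$ lie in two linked gaps, $G(s,t)$ is the point $v$ of these gaps, and neither $\varphi^{-1}(s)$ nor $\varphi^{-1}(t)$ is a singleton. If $(\varphi(x),\varphi(y))\in Z$, then $F(x,y)$ lies between the two gaps. If all the functions $h_I$ are injective, then $\varphi$ can be taken to be the identity, and $F=G$.
\end{theorem}
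The Appendix contains the proof.

\begin{theorem}\label{exact}
For a function $F\colon[0,1]^2\to[0,1]$ the following are equivalent.
\begin{enumerate}
\item $F$ is a ranked sum.
\item $F\in\D$, and $F$ is continuous on $I^2$ for every gap $I$.
\item $F\in\D$, and for all but countably many non-idempotent $x$ the function $F(x,\cdot)$ is continuous on some neighbourhood of $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{constr} and formula \eqref{gen} show that (i) implies (ii), and (ii) clearly implies (iii). Under (iii), every $h_I$ is injective by Lemma \ref{jumps}, so (i) follows from Theorem \ref{main}.
\end{proof}

Condition (ii) holds for all uninorms, pseudo-uninorms, $n$-uninorms and pseudo-$n$-uninorms with continuous underlying functions, and for all members of $\D$ with continuous Archimedean components. Example \ref{cantor}(ii) shows that Theorem \ref{exact} goes beyond both the commutative case and the case of pseudo-$n$-uninorms. Next we describe the effect of commutativity and of a neutral element.

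\begin{corollary}\label{uni}
Let $F$ and $G$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $G$ is commutative if and only if $F$ is commutative on $E^2$.
\item If $F$ has a neutral element $e$, then $G$ is a pseudo-uninorm with the neutral element $e$ and with continuous underlying functions. It is an ordinal sum in the sense of Clifford of the semigroups $\widehat X$, of one-point semigroups, and of two-point semigroups whose operation is a projection. The last type does not occur if $F$ is a uninorm.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By \eqref{semi}, $F=G$ on $E^2$. If $G(x,y)\ne G(y,x)$, then $x$ and $y$ do not lie in one cell, and $M(\pi x,\pi y)$ has two different extreme points $p,q$. By (R1) and (R2) they belong to $E$, and $p\circ q\ne q\circ p$.

(ii) By \eqref{semi} and the surjectivity of $\varphi$, the point $e$ is neutral for $G$. By \eqref{absorb} and \eqref{proj}, $M(\alpha,e)=\{\alpha\}$ for all $\alpha\in\Lambda_E$. Thus $\rho$ is strictly increasing on $\seg{0,e}$ and strictly decreasing on $\seg{e,1}$. Hence $G(x,y)=G(y,x)=x$ whenever $\rho(\pi x)<\rho(\pi y)$. By (R2), the gaps below $e$ are T-gaps and those above $e$ are C-gaps. So the underlying functions of $G$ are ordinal sums of continuous Archimedean t-norms and t-conorms, respectively, and are continuous.

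A level set of $\rho\circ\pi$ is a cell, an idempotent point, or a pair of idempotent points on which $G$ is a projection. Let $I=\op{a,b}$ be a nilpotent T-gap. An element $\alpha\ne a,I$ with $\rho(a)\le\rho(\alpha)\le\rho(I)$ would satisfy $\alpha>e$ and $a\in M(a,\alpha)$, contrary to (R3). So $\{a\}$ is the level immediately below $I$, and dually for C-gaps. For linked gaps, (R4) and the shape of $\rho$ show that $\{v\}$ is the level immediately above their cell. Replace each cell $X$ by $\widehat X$, and omit the one-point levels absorbed in this way. Two of the resulting semigroups overlap only when the neutral element $v$ of one is the annihilator $o_I$ of the next. This is the required ordinal sum.
\end{proof}

For a uninorm with continuous underlying functions we may take $G=F$. Corollary \ref{uni} then gives the decomposition of \cite{MZ15} in Clifford's form, with the internal summands split into points.

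The next example shows that neither $\varphi$ nor $Z$ can be removed from Theorem \ref{main}, even for uninorms. A related lexicographic construction appears in \cite{JM}.

\begin{example}\label{lex}
Order $S=(\mathbb Q\times[0,1])\cup(\mathbb R\times\{1\})$ lexicographically and put
$$(r,s)(r',s')=(r+r',\max(s,s')).$$
Adjoin a greatest element as an annihilator, and then a least element as an annihilator. The resulting chain is complete and densely ordered, and it has a countable dense subset. It is therefore isomorphic to $[0,1]$, and we obtain a uninorm $U$ with the neutral element $(0,0)$. Since $(r,s)=(r/2,s)^2$, its diagonal is surjective and hence continuous.

Let $\psi$ be any non-decreasing homomorphism from $U$ into a ranked sum. We claim that $\psi$ identifies the idempotent points $(0,0)$ and $(0,1)$. Put $p=\psi(-1,0)$ and $q=\psi(-1,1)$. Then $q^{n+1}\le p^n\le q^n$ for all $n$. If some $q^n$ is idempotent, then $q^n=q^{2n}\le p^n\le q^n$. Otherwise $q$ lies in a strict T-gap $I$. Then so does $p$, and $ng_I(q)\le ng_I(p)\le(n+1)g_I(q)$ for all $n$ gives $p=q$. In both cases $p^n=q^n$ for some $n$. Multiplying by $\psi(n,0)$ proves the claim. So $U$ is not a ranked sum, and \eqref{semi} cannot hold with $Z=\emptyset$.

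Now delete the points $(r,s)$ with $r<0$ and $s<1$. What remains is again a uninorm with a continuous diagonal, and its underlying t-norm is continuous and strict. Its upper gap is strict, but $(1,0)(\sqrt2,1)=(1,1)(\sqrt2,1)$, so it is not a ranked sum. Thus continuity of the diagonal and of one underlying function does not suffice in Theorem \ref{exact}.
\end{example}

\begin{remark}
Theorem \ref{main} fails without continuity of the diagonal. For the drastic product, which vanishes on $\lc{0,1}^2$, equation \eqref{semi} would give $G(t,t)=0$ for all but countably many $t<1$. This is impossible for $G\in\D$.
\end{remark}

Finally, the boundary conditions are not essential.

\begin{proposition}\label{ends}
Let $F\colon[0,1]^2\to[0,1]$ be associative and non-decreasing, with a continuous diagonal. Let $m$ and $m'$ be its least and greatest idempotent points, and suppose that $m<m'$. Let $G,\varphi,Z$ be given by Theorem \ref{main} on $[m,m']$, and extend $\varphi$ by the value $m$ on $[0,m]$ and by $m'$ on $[m',1]$. Then \eqref{semi} holds on the whole of $[0,1]^2$.
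\end{proposition}

If $m=m'$, the same statement holds trivially with a constant $\varphi$.

\begin{proof}
By duality and transposition it suffices to treat $x>m'$. Then $x^2<x$ and $x^n\to m'$, so $m'\le xm'\le x^{n+1}$ gives $xm'=m'$. For $y\ge m'$ both sides of \eqref{semi} equal $m'$. For $y\le m'$ we have $xy\le m'$. Hence, for an idempotent $p$,
$$m'p\le xp=(xp)p\le m'p,$$
so $xp=m'p$. In the same way $py=pm$ for $y<m$. For such $y$ we get $m'm=m'y\le xy\le xm=m'm$.

Let $y$ lie in a gap $I=\op{a,b}\subseteq[m,m']$, and write $y=r^2$ with $r\in I$. Then $m'y\le xy=(xr)r\le m'r$. If $m'\notin N_I$, Lemma \ref{neutral}(iv) gives $xy=m'y$. If $m'\in N_I$, then $I$ is a T-gap and $xy<b$ for all $y\in I$. The proof of Lemma \ref{neutral}(i) then gives $h_I(xy)=h_I(y)=h_I(m'y)$. Thus $\varphi(xy)=\varphi(m'\max(m,y))$ for all $y\le m'$, and Theorem \ref{main} on $[m,m']$ completes the proof.
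\end{proof}

\section{Conclusions}

Associativity, monotonicity and continuity of the diagonal already force the summands known from uninorms with continuous underlying functions. Without commutativity and a neutral element, these summands are combined by the ranked sum, which reduces to Clifford's ordinal sum when a neutral element exists. Without continuity off the diagonal, the description holds after countably many intervals are collapsed and outside a countable set, and Example \ref{lex} shows that both qualifications are needed. Theorem \ref{exact} characterizes the functions for which the description is exact. For the remaining functions our results do not determine the position of a product inside a collapsed interval, nor its exact value over the set $Z$.

\section{Appendix}

\noindent{\bf Proof of Proposition \ref{constr}.}
In this proof $xy$ stands for $G(x,y)$.

\emph{Associativity.} Suppose that no two of $x,y,z$ lie in one cell. By \eqref{proj}, both $(xy)z$ and $x(yz)$ belong to $E\cup\{x,y,z\}$, and by Lemma \ref{band} they have the same image under $\pi$. Since $\pi$ is injective on this set, they are equal. If all three arguments lie in one cell, we use Lemma \ref{module} and the associativity of $*$.

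Now let two arguments $x,x'$ lie in a cell $X$ and the third argument $w$ outside it. If $w$ is neutral on $\widehat X$, both bracketings give $xx'$. Otherwise, by Lemma \ref{module}, there are $l,r\notin X$ with $wy=l$ and $yw=r$ for all $y\in\widehat X$. For $y\in X$, \eqref{proj} gives
$$\pi(ly)=\pi w\circ\pi y\circ\pi y=\pi l,$$
and hence $ly=l$. Similarly $yr=r$. Therefore
$$(wx)x'=l=w(xx')\qquad\text{and}\qquad(xx')w=r=x(x'w).$$
Since $xr=r\ne x$, the point $r$ is not neutral on $\widehat X$, and Lemma \ref{module} gives $rx'=rx$. The points $rx=(xw)x$ and $xl=x(wx)$ lie in $E\cup\{x,w\}$ and have the same image under $\pi$. So they are equal, and $(xw)x'=rx=xl=x(wx')$.

\emph{Monotonicity.} Let $x<x'$. We show that $xz\le x'z$; the other variable follows by exchanging the labels. Suppose that neither $x$ nor $x'$ lies in one cell with $z$. Then $\pi(xz)\le\pi(x'z)$. This suffices unless both images are the same gap $K$. In that case both products equal $z$ if $z\in K$, and they equal $x$ and $x'$ if $z\notin K$. If $x,x',z$ lie in one cell, we use the monotonicity of $*$.

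In the remaining case one of $x,x'$, call it $y$, lies in the cell $X$ of $z$, and the other, call it $w$, does not. We use the sets of minimizers found in the proof of Lemma \ref{module}. Let $X=\op{a,b}$ be a T-gap. Then $wz\le a\le yz$ for $w\le a$, and $wz\ge z\ge yz$ for $w\ge b$. C-gaps are dual. Let $X=\op{a,b}\cup\op{c,d}$. Then $wz\le a<yz$ for $w\le a$, and $wz\ge d>yz$ for $w\ge d$. For $w\in[b,c]$ we have $wz=z=v*z$, and $y<w$ if and only if $y<v$. So the monotonicity of $*$ applies again.

\emph{The diagonal.} It fixes the points of $E$, and it maps the closure of each gap onto itself without interior fixed points. Being monotone and surjective, it is continuous. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}
Here $xy$ stands for $F(x,y)$. The types of the gaps and the links between them are those of Section 3.

\emph{Step 1: an idempotent operation on $\Lambda_E$.} Put $\alpha\bullet\alpha=\alpha$. Put $\alpha\bullet\beta=\beta\bullet\alpha=\alpha$ if $\alpha$ is a gap and $\beta\subseteq N_\alpha$, and also if $\alpha<\beta$ are linked gaps. For every remaining pair, $F$ is constant on $\alpha\times\beta$ with a value in $E$. This follows from Lemma \ref{neutral}(iv), Proposition \ref{pair} and the closedness of $E$ under $F$. Let $\alpha\bullet\beta$ be this value.

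The equality $\pi(xy)=\pi x\bullet\pi y$ holds whenever the following conditions are satisfied:
\begin{itemize}
\item an argument lying in a gap $K$ has $h_K$-value less than $L_K$;
\item if both arguments lie in $K$, then $h_K(x)+h_K(y)<L_K$;
\item if the arguments lie in two linked gaps, then the one in the T-gap has the greater $h$-value.
\end{itemize}
Choose a point $\sigma_\alpha\in\alpha$ for every $\alpha\in\Lambda_E$, so that $3h_K(\sigma_K)<L_K$ for all gaps $K$ and $2h_J(\sigma_J)<h_I(\sigma_I)$ for all linked $I<J$. The three conditions hold for any two chosen points. If their product $w$ lies in a gap $K$, then $h_K(w)$ equals $h_K(\sigma_K)$ or $2h_K(\sigma_K)$, or else $K=I$ is linked to some $J>I$ and
$$h_I(w)=h_I(\sigma_I)-h_J(\sigma_J)>h_J(\sigma_J).$$
So the conditions also hold for $w$ and any third chosen point. Consequently
$$\alpha\bullet\beta=\pi(\sigma_\alpha\sigma_\beta),\qquad(\alpha\bullet\beta)\bullet\gamma=\pi(\sigma_\alpha\sigma_\beta\sigma_\gamma)=\alpha\bullet(\beta\bullet\gamma).$$
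Thus $\bullet$ is idempotent, non-decreasing and associative. Let $\rho_0$ be a ranking that induces it, chosen as in Lemma \ref{band}.

\emph{Step 2: properties of $\rho_0$.} Let $I$ be a gap. By the definition of $\bullet$, we have $\alpha\bullet I=I$ if and only if $I\bullet\alpha=I$. By the last assertion of Lemma \ref{band}, no other element has the rank of $I$. Since $o_I\bullet I=I\bullet o_I=o_I$, \eqref{absorb} gives (R2).

To check (R3), let $I$ be nilpotent, $I\in\seg{o_I,\alpha}$, $\alpha\ne I$ and $o_I\in M(o_I,\alpha)$. One of $o_I\bullet\alpha$ and $\alpha\bullet o_I$ equals $o_I$. Hence one of $o_I\sigma_\alpha$ and $\sigma_\alpha o_I$ equals $o_I$, and $\sigma_\alpha\in N_I$ by Lemma \ref{neutral}(iii). Therefore $I\bullet\alpha=\alpha\bullet I=I$, that is, $M(I,\alpha)=\{I\}$.

Let $I=\op{a,b}$ and $J=\op{c,d}$ be linked, $I<J$, and let $v$ be as in Lemma \ref{link}. By that lemma, $v\bullet\alpha=\alpha\bullet v=v$ for all $\alpha\in\seg{b,c}$, so $M(b,c)=\{v\}$. Moreover,
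$$a\bullet I=a,\qquad d\bullet I=d,\qquad I\bullet J=I,\qquad J\bullet v=J,$$
and the same holds with the factors exchanged. By \eqref{absorb},
\begin{equation}\label{ranks}
\max(\rho_0(a),\rho_0(d))<\rho_0(I)<\rho_0(J)<\rho_0(v).
\end{equation}

\emph{Step 3: an admissible ranking.} Define $\rho$ by $\rho(J)=\rho_0(I)$ for all linked $I<J$, and $\rho=\rho_0$ elsewhere. Consider an interval of $\Lambda_E$ which contains such a gap $J$ together with $a$ or $d$. By \eqref{ranks}, both the old and the new rank of $J$ exceed the minimum of $\rho_0$ on this interval. So the set of minimizers can change only on the intervals $\seg{\alpha,J}$ with $I\le\alpha\le J$. In particular, $M(b,c)$ is still $\{v\}$. It follows from \eqref{ranks} that for $I<\alpha\le J$ the only minimizer on $\seg{\alpha,J}$ is $J$, for both maps. On $\seg{I,J}$ the minimizers of $\rho$ are $I$ and $J$.

Hence $\rho$ is a ranking that satisfies (R1)--(R4), and its induced operation $\circ$ agrees with $\bullet$ except on pairs of linked gaps.

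\emph{Step 4: the functions $G$ and $\varphi$.} For each gap $I$ choose a monotone bijection $g_I$ from its closure onto $[0,L_I]$, with the same values at the end points as $h_I$. Take $g_I=h_I$ if $h_I$ is injective. Let $G$ be the ranked sum of these data with the ranking $\rho$. Let $\varphi$ be the identity on $E$ and $g_I^{-1}\circ h_I$ on each gap $I$. It is non-decreasing and surjective, hence continuous. It maps a strict gap $I$ onto $I$, and a nilpotent gap $I$ into $I\cup\{o_I\}$. The set $Z$ in the statement is countable, because only countably many level sets of $\varphi$ are not singletons.

\emph{Step 5: proof of \eqref{semi}.} If $x$ and $y$ lie in one gap, \eqref{semi} is Lemma \ref{holder}(i). If they lie in two linked gaps and $f(x)+f(y)\ne0$, it follows from Proposition \ref{pair}(d). If they lie in two linked gaps and $f(x)+f(y)=0$, then $G(\varphi(x),\varphi(y))=v$. By Lemma \ref{link}, $xy$ lies between the gaps, and it equals $v$ unless $(\varphi(x),\varphi(y))\in Z$.

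In all other cases put $\alpha=\pi x$, $\beta=\pi y$ and $\gamma=\alpha\circ\beta=\alpha\bullet\beta$. On $\alpha\times\beta$ the function $G$ is the first projection if $\gamma=\alpha$ is a gap, the second projection if $\gamma=\beta$ is a gap, and the constant $\gamma$ if $\gamma\in E$. By Lemma \ref{module}, applied in each variable in turn, the same formula remains valid when the point $o_I$ is added to a nilpotent gap $I\in\{\alpha,\beta\}$. It therefore holds at $(\varphi(x),\varphi(y))$. In the first case $y\in N_\alpha$, so $\varphi(xy)=\varphi(x)$. In the second case $x\in N_\beta$, so $\varphi(xy)=\varphi(y)$. In the third case $xy=\gamma=\varphi(\gamma)$. This proves \eqref{semi}.

If all $h_I$ are injective, then $\varphi$ is the identity and $Z$ is empty, so $F=G$. \hfill$\Box$

\end{document}
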